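# Eighteen commutators suffice: a short proof of the Ng–Robert theorem on the kernel of the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a separable, simple, pure C\*-algebra of stable rank one whose 2-quasitracial states are traces. Ng and Robert proved that a product of $k$ unitary exponentials in $A$ with de la Harpe–Skandalis determinant zero is a product of $7k+29$ commutators. We give a direct proof that uses no classification theorem, no model algebra and no nuclear dimension. It yields 18 commutators, independently of $k$.

## 1. Introduction

Write $(v,w)=vwv^{-1}w^{-1}$, and let $\Delta_{\rm Tr}$ be the universal de la Harpe–Skandalis determinant. We consider C\*-algebras $A$, unital or not, that satisfy

**(H)** $A$ is separable, simple and pure, has stable rank one, and every 2-quasitracial state on $A$ is a trace.

**Theorem.** *If $A$ satisfies* (H), *then every $u\in U^0(A)$ with $\Delta_{\rm Tr}(u)=0$ is a product of $18$ commutators $(v,w)$ with $v,w\in U^0(A)$.*

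**Previous results.** Following work of de la Harpe–Skandalis [HS2], Thomsen [T] and Ng [N], Ng and Robert [NR1, Theorem 1.1] proved this with $7k+29$ in place of $18$, where $u$ is a product of $k$ exponentials. Their theorem follows from ours by inserting trivial commutators.

Their proof uses Robert's classification of inductive limits of one-dimensional NCCW complexes [R1] twice. It embeds into $A$ the tensor product of an AF algebra with the Jacelon–Razak algebra, and it embeds the Jiang–Su algebra into corners of matrix algebras over $A$. A second classification theorem moves self-adjoint elements into the first model, where nuclear dimension gives approximations by commutators. An iteration due to Fack removes the error.

Later papers treat unital algebras by way of additive commutators. They cover the unitaries of $M_3(B)$ for pure $B$ [NR2, Theorem 6.1] and the invertibles of pure algebras [R2, Corollary 5.9]. Chand and Robert [CR] obtain bounded generation under the additional assumption of finite exponential rank. To my knowledge, [NR1] is still the only proof of its theorem as stated, and no bound independent of $k$ was known under (H).

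**What is new.** Both the proof and the uniform bound are new. A non-unital $A$ satisfying (H) is an $n\times n$ matrix algebra for every $n$, and we work with these matrices directly. There are four steps.

1. Seven commutators move any unitary into a corner of size $1/n$, for any $n$ (Section 4).
2. If the determinant is zero and $n$ is large, two more turn it into a small exponential of trace zero (Section 5).
3. Such an exponential is a product of eight commutators (Section 6).
4. One commutator reduces the unital case to the non-unital case (Section 7).

We assume only the general facts listed in Section 2 and textbook results. No result of [NR1] and no earlier commutator bound is used.

**Credit for ideas.** Step 1 adapts the CMV form of a unitary matrix [CMV]; an algebraic analogue is in [DV]. Step 2 uses a path-doubling trick of Phillips [P] and the trace-kernel ideal. That ideal was applied to exponential length in the unique-trace case in [KS]. Step 3 is Fack's telescoping argument [F], made multiplicative in [HS2]. Lemma 2 extends a fact proved near the identity in [HS2], and Lemma 7 follows ideas of [O] and [NR2].

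## 2. Preliminaries

For a C\*-algebra $B$, let $U(B)$ be the group of unitaries in $1+B$, and let $U^0(B)$ be its identity component. For unital $B$ these are identified with the usual groups.

Let $T(B)$ be the set of tracial states. It may be empty, and we put $\sup\emptyset=0$. Traces extend to matrices by summing over the diagonal. For $a\ge0$, put $d_\tau(a)=\lim_n\tau(a^{1/n})$, and let $\operatorname{her}(a)$ be the hereditary subalgebra generated by $a$. Put
$$B_0=\{h\in B_{sa}:\tau(h)=0\text{ for all }\tau\in T(B)\}.$$
By the Hahn–Banach theorem, $B_0$ is the closure of the set of finite sums $\sum(z_j^*z_j-z_jz_j^*)$ [CP].

**The determinant** [HS1]. For a path $\gamma$ in $U(M_m(B))$ and a bounded trace $\tau$, put
$$\tilde\Delta_\tau(\gamma)=\sum_j\tau\big(-i\log(\gamma(t_{j-1})^*\gamma(t_j))\big),$$
where $(t_j)$ is any sufficiently fine partition. This is invariant under homotopies with fixed endpoints and additive under pointwise products.

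Call $\gamma$ *neutral* if $\gamma(0)=1$ and $\tilde\Delta_\tau(\gamma)=0$ for all $\tau\in T(B)$. For example, the commutator of two paths starting at $1$ is neutral. The determinant $\Delta_{\rm Tr}$ records all the $\tilde\Delta_\tau$ at once, modulo their joint values on loops. Thus $\Delta_{\rm Tr}(u)=0$ means that some $u\oplus1_{m-1}$ is the endpoint of a neutral path. We say that any $u\in U(B)$ with this property *has determinant zero*.

A loop that stays within distance $1$ of the identity is contractible. Hence, for self-adjoint $h_j$,
$$e^{ih_1}\cdots e^{ih_r}=1\ \text{ and }\ \sum\|h_j\|<1\quad\Longrightarrow\quad\sum h_j\in B_0.\tag{1}$$

**Pureness.** An algebra is pure if its Cuntz semigroup $\mathrm{Cu}$ has two properties. It is *almost unperforated*: $(k+1)x\le ky$ implies $x\le y$. It is *almost divisible*: given $x'\ll x$ and $k$, there is $t$ with $kt\le x$ and $x'\le(k+1)t$.

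We use the following standard facts.

**(F1)** Stable rank one passes to matrix algebras and hereditary subalgebras. If $B$ has stable rank one, every $x\in B\cup(1+B)$ is a limit of elements $y|x|$ with $y\in U(B)$. To see this, take the polar parts of invertible approximants with positive scalar part.

**(F2)** [CEI, Theorem 3] Let $B$ have stable rank one, and let $a,b\in(B\otimes\mathcal K)_+$. If $[a]\le[b]$, there is $z$ with $z^*z=a$ and $zz^*\in\operatorname{her}(b)$. If $[a]=[b]$, then $\operatorname{her}(a)\cong\operatorname{her}(b)$.

**(F3)** [ERS, Proposition 6.2] Let $B$ be simple with $\mathrm{Cu}(B)$ almost unperforated, and let $b\neq0$. If $d_\tau(a)<1$ for every lower semicontinuous 2-quasitrace $\tau$ with $d_\tau(b)=1$, then $[a]\le[b]$.

**(F4)** (Morita invariance; see [B], [ERS].) Let $D\ne0$ be a hereditary subalgebra of a separable simple algebra $A$. The inclusion induces isomorphisms on $K_0$, $K_1$ and $\mathrm{Cu}$, and bounded 2-quasitraces on $D$ extend to lower semicontinuous ones on $A$. The extensions are bounded if $A$ is unital or $A=M_n(D)$. In these two cases (H) therefore passes from $A$ to $D$.

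Let $\mathcal C$ be the class of **non-unital** algebras satisfying (H).

**Lemma 1.** *Let $A\in\mathcal C$, and let $s\in A$ be strictly positive.*

(a) *For every $n$ there is $E\in\mathcal C$ with $A\cong M_n(E)$.*

(b) *Let $a,b\in M_m(A)_+$. Suppose that $[s]\le k[b]$ for some $k$, and that $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. Then there is $z\in M_m(A)$ with $z^*z=a$ and $zz^*\in\operatorname{her}(b)$.*

*Proof.* Both parts are well known.

(a) Since $A$ is non-unital, $0$ is an accumulation point of the spectrum of $s$. Choose $\varepsilon_j\downarrow0$ so that each interval $(\varepsilon_{j+1},\varepsilon_j)$ meets the spectrum, and put $x_j=[(s-\varepsilon_j)_+]$. Then $x_j\ll x_{j+1}$, and $x_j+z_j\le x_{j+1}$ for some $z_j\neq0$. For large $k$, simplicity gives $x_j\le(k-1)z_j$, and so
$$kx_j\le(k-1)x_{j+1}.\tag{2}$$

Take such a $k$ divisible by $n$, and choose $t$ with $kt\le x_{j+2}$ and $x_{j+1}\le(k+1)t$. Then $k^2x_j\le(k^2-1)kt$, so $x_j\le kt$. Thus $y_j=(k/n)t$ satisfies $x_j\le ny_j\le x_{j+2}$. Now (2) at the index $j+2$ and almost unperforation give $y_j\le y_{j+3}$. The class $[c]=\sup_jy_{3j}$ satisfies $n[c]=[s]$. Take $E=\operatorname{her}(c)$ and apply (F2) and (F4).

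(b) If a lower semicontinuous 2-quasitrace satisfies $d_\tau(b)=1$, then $d_\tau(s)\le k$. So $\tau$ is bounded, and hence is a multiple of a tracial state. Apply (F3) and (F2). ∎

## 3. Balanced unitaries

Let $C=C_0(\mathbb T\setminus\{1\})$. Call $b\in U(B)$ *balanced* if it is the image of $\operatorname{diag}(z,\bar z)\in U(M_2(C))$ under a \*-homomorphism $M_2(C)\to B$. For example, $y\oplus y^*$ is balanced in $M_2(B)$ for every $y\in U(B)$. Conjugates and homomorphic images of balanced unitaries are balanced. So is a finite product of unitaries that are balanced in mutually orthogonal subalgebras.

Call $x\in B_{sa}$ *reversible* if $SxS=-x$ for some self-adjoint unitary multiplier $S$ of $B$.

**Lemma 2.** (a) *If $x$ is reversible, then $x\in B_0$ and $e^{ix}$ is balanced.*

(b) *Every balanced unitary is a commutator of two elements of $U^0(B)$.*

*Proof.* (a) We have $Sx_+S=x_-$, so $x\in B_0$. Since $x_+x_-=0$, the map
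$$(a_{ij})\mapsto a_{11}+a_{12}S+Sa_{21}+Sa_{22}S$$
is a \*-homomorphism $M_2(C^*(x_+))\to B$. It sends $e^{ix_+}\oplus e^{-ix_+}$ to $e^{ix}$.

(b) Identify $SU(2)$ with the unit quaternions, so that $\operatorname{diag}(z,\bar z)$ becomes $z$. Since $SU(2)$ is simply connected, its loops based at $1$ lie in $U^0(M_2(C))$. It suffices to write the loop $z$ as a commutator of two such loops.

Put $q(z)=1+\bar z+|1-z|^{1/2}\,\mathbf j$, which is never zero. The quaternions $q$ and $zq$ have the same real part and the same norm. For $z\ne1$, let $\alpha(z),\beta(z)\in S^2$ be the directions of their imaginary parts. Both tend to $\mathbf j$ as $z\to1$, because $|\operatorname{Im}z|\le|1-z|$. So $\alpha$ and $\beta$ are loops based at $\mathbf j$.

The Hopf fibration $g\mapsto g\mathbf jg^{-1}$ has connected fibres, so $\alpha,\beta$ lift to loops $g_1,g_2$ in $SU(2)$ based at $1$. Then $v=g_2g_1^{-1}$ satisfies $vqv^{-1}=zq$. That is, $z=(v,q/|q|)$. ∎

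## 4. Moving a unitary into a corner

Let $\operatorname{tr}:M_N(E)\to E$ be the sum of the diagonal entries. We first treat unitaries near $1$.

**Lemma 3.** *Let $d\in M_N(\mathbb C)$ be self-adjoint with $\operatorname{tr}d=1$. For every C\*-algebra $E$ and every sufficiently small $h\in M_N(E)_{sa}$,*
$$e^{ih}=e^{ix_1}e^{ix_2}e^{ix_3}e^{i\,d\otimes g},$$
*where the $x_l$ are reversible, $\|x_l\|=O(\|h\|)$, $g\in E_{sa}$, and $g=\operatorname{tr}h+O(\|h\|^2)$. The required smallness and the implied constants depend only on $N$ and $d$.*

*Proof.* Let $S_1,S_2$ be the permutation matrices of $j\mapsto-j$ and $j\mapsto1-j$ modulo $N$, and let $S_3=1-2e_{11}$. Since $S_2S_1$ is the cyclic shift, these three self-adjoint unitaries generate $M_N(\mathbb C)$.

Let $V_l$ be the space of self-adjoint matrices anticommuting with $S_l$. A self-adjoint matrix orthogonal to all the $V_l$ commutes with all the $S_l$, and so is scalar. Hence $V_1+V_2+V_3$ is the space of traceless self-adjoint matrices, and there are subspaces $W_l\subseteq V_l$ with
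$$M_N(\mathbb C)_{sa}=W_1\oplus W_2\oplus W_3\oplus\mathbb Rd.$$

Tensoring with $E_{sa}$ gives projections $\pi_1,\dots,\pi_4$ on $M_N(E)_{sa}$ that sum to the identity. They are bounded independently of $E$, and $\pi_4y=d\otimes\operatorname{tr}y$. Expanding in power series gives
$$-i\log\big(e^{i\pi_1y}e^{i\pi_2y}e^{i\pi_3y}e^{i\pi_4y}\big)=y+R(y).$$
Here $R(0)=0$, and $R$ has Lipschitz constant $O(\rho)$ on a small ball of radius $\rho$, uniformly in $E$. The contraction principle solves $y+R(y)=h$ with $y=h+O(\|h\|^2)$. Put $x_l=\pi_ly$ and $g=\operatorname{tr}y$. ∎

**Lemma 4.** *Let $E$ have stable rank one and let $n\ge2$. Every $u\in U(M_n(E))$ is conjugate in $U(M_n(E))$ to $b_1\cdots b_7\,(1_{n-1}\oplus v)$, with each $b_l$ balanced and $v\in U(E)$.*

*Proof.* Let $H_j=1_{j-1}\oplus U(M_{n-j+1}(E))$. The symbol $G_j$ denotes any unitary that acts in the coordinates $j,j+1$ as
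$$\begin{pmatrix}y&0\\0&y^*\end{pmatrix}\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix},\qquad y\in U(E),\ \vartheta\in E_{sa},$$
and as the identity elsewhere. Both factors are balanced, the second by Lemma 2(a) with $S=1\oplus-1$.

*Claim. For $j<n$, every $r\in H_j$ is a limit of products $wG_jr'$ with $w,r'\in H_{j+1}$.*

Let $a=r_{jj}$, let $\xi$ be the part of the $j$th column below $a$, and put $\vartheta=\arccos|a|\in E$. Then $(\xi^*\xi)^{1/2}=\sin\vartheta$. Apply (F1) to $a$, and to the square matrix with first column $\xi$ and all other columns zero. To any desired accuracy we get
$$a\approx y\cos\vartheta,\qquad \xi\approx w_0(\sin\vartheta,0,\dots,0)^T,$$
with $y\in U(E)$ and $w_0\in U(M_{n-j}(E))$. Put $w=1_j\oplus w_0(y\oplus1_{n-j-1})$. Then $wG_j$ and $r$ have almost the same $j$th column. So the $j$th column of the unitary $(wG_j)^*r\in H_j$, and hence also its $j$th row, is almost that of the identity. This unitary is therefore close to an element of $H_{j+1}$, which proves the claim.

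We now show by induction on $j\le n$ that $u$ is a limit of conjugates of products
$$XYr,\qquad X=G_{j-2}G_{j-4}\cdots,\quad Y=G_{j-1}G_{j-3}\cdots,\quad r\in H_j,$$
where only positive indices occur. This is trivial for $j=1$. For the inductive step, replace $r$ by $wG_jr'$. Since $X$ commutes with $H_j$ and $Y$ commutes with $H_{j+1}$,
$$XYwG_jr'=(wX)\,YG_jr'\quad\text{is conjugate to}\quad Y\,(G_jX)\,(r'w).$$
This has the required form for $j+1$.

Taking $j=n$, we see that $u$ is conjugate to $XYe^{ih}r$, with $r\in H_n$ and $h$ as small as we wish. Each of $X$ and $Y$ consists of disjoint blocks, so each is a product of two balanced unitaries. Apply Lemma 3 to $e^{ih}$ with $d=e_{nn}$. ∎

## 5. From a small corner to a small exponential

Lemma 4 gives no control on the length of a path from $v$ to $1$ inside the corner. We get around this by treating all $n$ at once. For $A\in\mathcal C$, put
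$$J=\Big\{(a_n)\in\ell^\infty(A):\sup_{\tau\in T(A)}\tau(a_n^*a_n)\to0\Big\},\qquad Q=\ell^\infty(A)/J.$$
A sequence $\tau_n\in T(A)$ and a free ultrafilter $\omega$ define a *limit trace* $(a_n)\mapsto\lim_\omega\tau_n(a_n)$ on $Q$. If all limit traces vanish on the image of $(a_n)$, then $\sup_\tau|\tau(a_n)|\to0$. In particular, a positive element on which they all vanish is zero. The same holds in $M_m(Q)$.

**Lemma 5.** *Let $\gamma=(\gamma_n)$ be a path in $U(M_m(\ell^\infty(A)))$ such that every $\gamma_n$ is neutral and $\gamma(1)\in U(M_m(J))$. After enlarging $m$, there is a path in $U(M_m(J))$ with the same endpoints and with neutral coordinates.*

*Proof.* We may assume that $T(A)\ne\emptyset$. The image $\bar\gamma$ of $\gamma$ over $Q$ is a loop, and it suffices to show that this loop is contractible after enlarging $m$. Indeed, it is then a product of exponentials of elements of $C_0((0,1),M_m(Q))$. So it lifts to a contractible loop $\lambda$, and $\lambda^*\gamma$ is the required path.

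*Reduction to projections.* For each $n$, write $A=M_n(E)$ and take an approximate unit $(g_l)$ of $E$ with $g_{l+1}g_l=g_l$. Put $f_n=\operatorname{diag}(g_{l+1},\dots,g_{l+n})$. Choose $l$ so large that $\|f_nxf_n-x\|<1/n$ for every $t$ and every entry $x\in A$ of $\gamma_n(t)-1$.

The elements $g_l-g_l^2$ are mutually orthogonal, and each $\tau\in T(A)$ has norm $1/n$ on $E$. Hence $\tau(f_n-f_n^2)\le1/n$. So $(f_n)$ defines a projection $f\in Q$, and $\bar\gamma$ is a loop over the unital algebra $fQf$.

By Bott periodicity, after enlarging $m$, the loop $\bar\gamma$ is homotopic to $t\mapsto e^{2\pi itp}e^{-2\pi itq}$ for some projections $p,q\in M_m(fQf)$. It remains to show that $p$ and $q$ are equivalent. For every limit trace $\sigma$ we have
$$2\pi\,\sigma(p-q)=\tilde\Delta_\sigma(\bar\gamma)=\lim_\omega\tilde\Delta_{\tau_n}(\gamma_n)=0.\tag{3}$$

*Comparison of $p$ and $q$.* Lift $p,q$ to sequences of positive contractions $(p_n),(q_n)$. Then $a_n=(2p_n-1)_+$ and $b_n=(2q_n-1)_+$ are also lifts. On $[0,1]$ we have $|\chi_{(1/2,1]}(t)-t|\le2(t-t^2)$. Together with (3), this gives
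$$\eta_n:=\sup_\tau|d_\tau(a_n)-d_\tau(b_n)|\to0.$$

Ignoring finitely many $n$, choose integers $k_n\to\infty$ with $1/k_n>\eta_n$. Write $A$ as a $k_n\times k_n$ matrix algebra and let $s_n$ be strictly positive in one corner, so that $d_\tau(s_n)=1/k_n$. Lemma 1(b) gives $z_n\in M_{m+1}(A)$ with
$$z_n^*z_n=a_n\oplus0,\qquad z_nz_n^*\in\operatorname{her}(b_n\oplus s_n).$$

The last row $\rho_n$ of $z_n$ satisfies $\tau(\rho_n\rho_n^*)\le1/k_n$, so it vanishes in the quotient. The element $\min(2q_n,1)$, which also lifts $q$, acts as a left unit on the remaining rows. Hence the image $z$ of $(z_n)$ satisfies $z^*z=p$ and $zz^*\le q$. By (3), all limit traces vanish on $q-zz^*$. So $zz^*=q$. ∎

**Proposition 6.** *Let $A=M_2(B)\in\mathcal C$, and identify $B$ with the upper left corner. Let $u\in U(A)$ have determinant zero, and let $\delta>0$. Then $u$ is conjugate to $b_1\cdots b_9e^{ih}$, where each $b_l$ is balanced, $h\in B_0$ and $\|h\|\le\delta$.*

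*Proof.* For each $n$, write $B=M_n(E_n)$, so that $A=M_{2n}(E_n)$. Lemma 4 gives
$$w_nuw_n^*=c_nv_n,$$
where $c_n$ is a product of seven balanced unitaries and $v_n-1$ lies in the last corner. Thus $v_n-1$ is orthogonal to $B$, and $d_\tau(|v_n-1|)\le1/(2n)$ for $\tau\in T(A)$. In particular, $(v_n)\in U(J)$.

The sequence $(c_n)$ is a product of seven balanced unitaries of $\ell^\infty(A)$. By Lemma 2(b), it is the endpoint of a path with neutral coordinates. So is $(w_nuw_n^*)\oplus1$, as we see by conjugating one fixed neutral path for $u$. The same therefore holds for $(v_n)\oplus1$. By Lemma 5, this last path may be taken in $U(M_m(J))$ for some $m$.

Subdivide the path finely and read it backwards. We obtain
$$y_0=(v_n)\oplus1,\ y_1,\ \dots,\ y_L=1\quad\text{in }U(M_m(J))$$
such that
$$y_{j-1}^*y_j=e^{ig_j},\qquad\|g_j\|<\delta,\qquad\sum_j\tau(g_{j,n})=0\quad\text{for all $n$ and all }\tau\in T(A).\tag{4}$$
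The essential point is that $L$ does not depend on $n$.

For $0<j<L$, replace $y_j$ by $\varphi(y_j)$, where $\varphi:\mathbb T\to\mathbb T$ is continuous, close to the identity map, and equal to $1$ near $1$. By homotopy invariance, (4) still holds with the new $g_j$. Chebyshev's inequality now gives $\sup_\tau d_\tau(|y_{j,n}-1|)\to0$ for these $j$, and we already know it for $j=0$ and $j=L$.

Fix $n$ so large that $a=\sum_j|y_{j,n}-1|$ satisfies $2L\,d_\tau(a)<1/2$ for all $\tau\in T(A)$, and drop the index $n$. Then $y_j\in U(\operatorname{her}(a))$ for all $j$. Put
$$a_0=|y_0-1|,\qquad F=\operatorname{her}\big(a_0\oplus a^{\oplus(2L-1)}\big)\subseteq M_{2Lm}(A),$$
and regard $A$ as the upper left corner of $M_{2Lm}(A)$.

Apply Lemma 1(b) with a strictly positive element of $B$ as target. This gives $z$ with $z^*z=0_m\oplus a^{\oplus(2L-1)}$ and $zz^*\in B$. Both $z^*z$ and $zz^*$ are orthogonal to $a_0$. So conjugation by the partial isometry in the polar decomposition of $a_0^{1/2}+z$ is a trace-preserving \*-homomorphism $\theta:F\to A$. It fixes $\operatorname{her}(a_0)$ pointwise and maps $\operatorname{her}(z^*z)$ into $B$.

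The unitaries
$$b=\bigoplus_{j=0}^{L-1}(y_j\oplus y_j^*),\qquad b'=1_m\oplus\bigoplus_{j=1}^{L-1}(y_j\oplus y_j^*)\oplus1_m$$
are balanced in $F$. Their product is $ve^{ig}$, where $g=\bigoplus_{j=1}^L(0_m\oplus g_j)$. Hence $v=\theta(b)\theta(b')e^{ih}$ with $h=-\theta(g)\in B$. By (4), $h\in B_0$ and $\|h\|\le\delta$. ∎

## 6. Small exponentials

We need only a crude additive estimate, with an unspecified number of terms.

**Lemma 7.** *There is an integer $m$ such that, for every $E\in\mathcal C$ and $h\in E_0$, there are $z_1,\dots,z_m\in E$ with $\|z_j\|^2\le\|h\|$ and*
$$\Big\|h-\sum_{j=1}^m(z_j^*z_j-z_jz_j^*)\Big\|\le\frac{\|h\|}{20}.$$

*Proof.* Otherwise, for each $m$ choose a counterexample $h_m\in(E_m)_0$ of norm one. Consider $h=(h_m)$ in $\mathcal E=\prod_mE_m$. Every element $z^*z-zz^*$ is a finite sum of such elements with $\|z\|\le1$, so $h\notin\mathcal E_0$. Replacing $h$ by $-h$ if necessary, we find $\sigma\in T(\mathcal E)$ with $\sigma(h)>0$.

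Fix $r\in\mathbb N$ and put $f_j(t)=\min(1,(rt-j)_+)$. For a self-adjoint contraction $x$, define
$$P(x)=\bigoplus_{j=1}^rf_j(x),\qquad P'(x)=\bigoplus_{j=1}^rf_{j-1}(x).$$
Then $P'(x)P(x)=P(x)$, and every tracial state $\tau$ satisfies
$$r\tau(x_+)-1\le\tau(P(x))\le d_\tau(P(x))\le\tau(P'(x))=r\tau(x_+).\tag{5}$$

For $\tau\in T(E_m)$ we have $\tau(h_m)=0$, so (5) gives $d_\tau(P(h_m))\le d_\tau(P(-h_m))+1$. Apply Lemma 1(b) with target $P(-h_m)\oplus s\oplus s$, where $s\in E_m$ is strictly positive. We get contractions $z_m\in M_{r+2}(E_m)$ with
$$z_m^*z_m=P(h_m)\oplus0_2,\qquad z_mz_m^*\le P'(-h_m)\oplus1_2.$$
Applying $\sigma$ to these sequences and using (5), we obtain $r\sigma(h_+)-1\le r\sigma(h_-)+2$. So $\sigma(h)\le3/r$ for every $r$, a contradiction. ∎

**Lemma 8.** *There are universal constants $\delta,K>0$ with the following property. If $B\in\mathcal C$, $h\in M_3(B)_0$ and $\|h\|\le\delta$, then*
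$$e^{ih}=e^{ix_0}e^{ix_1}e^{ix_2}e^{ix_3}\,(1_2\oplus e^{ih'}),$$
*where the $x_l\in M_3(B)$ are reversible, $\|x_l\|\le K\|h\|$, $h'\in B_0$ and $\|h'\|\le\|h\|/2$.*

*Proof.* Take $m$ from Lemma 7 and write $B=M_m(E)$, so that $h\in M_{3m}(E)$. Then $\operatorname{tr}h\in E_0$ has norm at most $3m\|h\|$. Apply Lemma 7 to $\operatorname{tr}h$, and put $z=\operatorname{diag}(z_1,\dots,z_m)\in B$. By (F1), $zz^*$ is a limit of elements $yz^*zy^*$ with $y\in U(B)$. So, for a suitable $y$, the element
$$x_0=z^*z\oplus(-yz^*zy^*)\oplus0\in M_3(B)$$
satisfies $\|x_0\|\le3m\|h\|$ and $\|\operatorname{tr}(h-x_0)\|\le m\|h\|/4$. It is reversible, with $S=\left(\begin{smallmatrix}0&y^*\\y&0\end{smallmatrix}\right)\oplus1$.

Write $e^{-ix_0}e^{ih}=e^{i\tilde h}$, where $\tilde h=h-x_0+O(\|h\|^2)$. Apply Lemma 3 to $\tilde h$ with $N=3m$ and $d=0_{2m}\oplus\frac1m1_m$. This gives the factorization, with
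$$\|h'\|\le\tfrac1m\|\operatorname{tr}(h-x_0)\|+O(\|h\|^2)\le\tfrac14\|h\|+O(\|h\|^2).$$
All constants depend only on $m$. So, for $\delta$ small enough, $\|h'\|\le\|h\|/2$, and (1) with Lemma 2(a) gives $h'\in B_0$. ∎

**Proposition 9.** *Let $A=M_2(B)\in\mathcal C$, with $B$ the upper left corner, and let $\delta$ be as in Lemma 8. If $h\in B_0$ and $\|h\|\le\delta$, then $e^{ih}$ is a product of eight balanced unitaries of $A$.*

*Proof.* Put $B_1=B$, and write $B_j=M_2(B_{j+1})$ using Lemma 1(a). The multiplier projections
$$p_1=e_{11},\qquad p_2=e_{22}\otimes e_{11},\qquad p_3=e_{22}\otimes e_{22}\otimes e_{11},\qquad\dots$$
of $A$ are mutually orthogonal. The algebra $A_j=(p_j+p_{j+1})A(p_j+p_{j+1})$ is isomorphic to $M_3(B_{j+1})$, with last corner $p_{j+1}Ap_{j+1}$.

Starting from $h_1=h$, apply Lemma 8 successively in $A_1,A_2,\dots$. We obtain $h_j\in(p_jAp_j)_0$ and reversible elements $x_{j,l}\in A_j$, all of norm $O(2^{-j})$, such that
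$$e^{i(h_j-h_{j+1})}=e^{ix_{j,0}}e^{ix_{j,1}}e^{ix_{j,2}}e^{ix_{j,3}}.$$

Let $I$ be the set of odd, or the set of even, positive integers. The algebras $A_j$ with $j\in I$ are mutually orthogonal. So $\sum_{j\in I}x_{j,l}$ is reversible in their $c_0$-direct sum, and
$$\exp\Big(i\sum_{j\in I}(h_j-h_{j+1})\Big)=\prod_{l=0}^3\exp\Big(i\sum_{j\in I}x_{j,l}\Big)$$
is a product of four balanced unitaries. The $h_j$ commute, so the left-hand sides for the two choices of $I$ multiply to $e^{ih_1}$. ∎

## 7. Proof of the Theorem

**The non-unital case.** Let $A\in\mathcal C$, and write $A=M_2(B)$ by Lemma 1(a). By Propositions 6 and 9, every $u\in U(A)$ of determinant zero is a product of $9+8=17$ balanced unitaries. By Lemma 2(b), it is a product of $17$ commutators of elements of $U^0(A)$.

**The unital case.** Let $A$ be unital and satisfy (H), and represent it irreducibly on a Hilbert space $\mathcal H$. Since $A$ is pure, it is not of the form $M_n(\mathbb C)$. So $\mathcal H$ is infinite-dimensional, and $A$ contains no nonzero compact operator. By Kadison's transitivity theorem, every self-adjoint operator on a finite-dimensional subspace of $\mathcal H$ is the restriction of a self-adjoint element of $A$.

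Fix a unit vector $\xi$, and consider the hereditary subalgebra
$$D=\{a\in A:a\xi=a^*\xi=0\}.$$
Transitivity gives $D\mathcal H=\xi^\perp$. If $D$ had a unit $p$, then $1-p\in A$ would have rank one, which is impossible. Hence $D\in\mathcal C$, by (F4).

Let $u\in U^0(A)$ have determinant zero, and choose a two-dimensional subspace containing $\xi$ and $u\xi$. Some element of its special unitary group sends $\xi$ to $u\xi$. Like every element of $SU(2)$, it has the form $(e^{iX},e^{iY})$ with $X,Y$ self-adjoint. Extend $X,Y$ to $x,y\in A_{sa}$, and put
$$u'=(e^{ix},e^{iy})^{-1}u.$$
Then $u'\xi=\xi$, so $u'\in U(D)$. Also $u'\oplus1$ is the endpoint of a neutral path over $A$.

The inclusion $D\subseteq A$ induces isomorphisms on $K_1$ and $K_0$, that is, on $\pi_0$ and $\pi_1$ of the stable unitary groups. So, in large enough matrices, this path is homotopic with fixed endpoints to a path over $D$. The new path is neutral over $D$, because every tracial state of $D$ extends to a bounded trace on $A$.

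By the non-unital case, $u'$ is a product of $17$ commutators of elements of $U^0(D)\subseteq U^0(A)$. Hence $u$ is a product of $18$. ∎
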